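\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\br}[3]{[#1\,{}_{#2}\,#3]}

\begin{document}

\title{A short construction of the universal two-parameter $\cW_{\infty}$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Linshaw's theorem on the existence, free generation,
and uniqueness of the vertex algebra $\cW(c,\lambda)$ of type
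$\cW(2,3,\dots)$ over $\C[c,\lambda]$. Filtering by the number of
occurrences of the weight $3$ field makes the problem linear, and one
polynomial identity then replaces the recursive solution of the Jacobi
identities. The proof is self-contained, needs no computer, and does not use
nonlinear Lie conformal algebras. It also yields the truncation curves of
the principal $\cW$-algebras of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

The principal $\cW$-algebra $\cW^k(\gsl_n)$ was introduced by Zamolodchikov
\cite{Zam} for $n=3$ and by Fateev and Lukyanov \cite{FL} for all $n$, and
was later obtained by quantum Drinfeld-Sokolov reduction \cite{FF}. It is
freely generated by fields of weights $2,3,\dots,n$. The operator product
expansions (OPEs) of these fields are nonlinear, and they become complicated
very quickly as the weights grow.

\subsection{The two-parameter $\cW_\infty$-algebra}
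Calculations in low weights led physicists to predict that all the
$\cW^k(\gsl_n)$ are quotients of a single algebra with one generator in each
weight $2,3,\dots$, and that this algebra has exactly two parameters
\cite{YW,GG,Pro}. Linshaw proved this in \cite{Lin}. His argument has three
stages. First, all Jacobi identities among three generators of total weight
at most $11$ are solved, which gives the OPEs of two generators of total
weight at most $9$. Next, a sequence of six lemmas determines the other OPEs
recursively up to null fields, and the theory of De Sole and Kac \cite{DSK},
in a version that allows degenerate algebras, produces a vertex algebra.
Finally, the null fields are ruled out by comparison with $\cW^k(\gsl_n)$.
The same plan, with a computer calculation as its base case, has since been
used for other universal algebras \cite{KL,CKLSS}. Gaiotto, Rap\v{c}\'ak,
and Zhou \cite{GRZ} have constructed matrix-extended $\cW_\infty$-algebras,
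over a different ring of parameters, by making rectangular $\cW$-algebras
uniform in the rank.

\subsection{Main result}
Let $R$ be a commutative $\C$-algebra and let $c,\lambda\in R$. Given
elements $L,W$ of a vertex algebra over $R$, put
\[
W^2=L,\qquad W^3=W,\qquad W^{i+1}=W_{(1)}W^i\quad (i\geq 3),
\]
and $S=2\,\no{L\partial W}-3\,\no{(\partial L)W}$. We call $(L,W)$ a
\emph{$(c,\lambda)$-pair} if $L$ is a Virasoro field of central charge $c$,
$W$ is primary of weight $3$, and
\begin{align}
W(z)W(w)\sim{}&\frac{c/3}{(z-w)^6}+\frac{2L}{(z-w)^4}
 +\frac{\partial L}{(z-w)^3}+\frac{W^4}{(z-w)^2}
 +\frac{\frac12\partial W^4-\frac1{12}\partial^3L}{z-w},\label{ope33}\\
W(z)W^4(w)\sim{}&\frac{\big(31-16\lambda(c+2)\big)W}{(z-w)^4}
 +\frac{\frac83\big(5-2\lambda(c+2)\big)\partial W}{(z-w)^3}
 +\frac{W^5}{(z-w)^2}\label{ope34}\\
&+\frac{\frac25\partial W^5+\frac{16}5\lambda S
 +\frac2{15}\big(2\lambda(c-1)-5\big)\partial^3W}{z-w}.\notag
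\end{align}
The fields on the right are evaluated at $w$. The normalizations are those
of \cite{Lin}.

\begin{thm}\label{main}
There is a vertex algebra $\cW(c,\lambda)$ over the polynomial ring
$\C[c,\lambda]$, generated by a $(c,\lambda)$-pair $(L,W)$, with the
following properties.
\begin{enumerate}
\item It is freely generated by $W^2,W^3,W^4,\dots$, and has an involution
$W^i\mapsto(-1)^iW^i$.
\item Let $c_0,\lambda_0\in R$, and let
$\cW_R(c_0,\lambda_0)=R\otimes_{\C[c,\lambda]}\cW(c,\lambda)$, where
$c\mapsto c_0$ and $\lambda\mapsto\lambda_0$. Every $(c_0,\lambda_0)$-pair
in a vertex algebra $V$ over $R$ is the image of $(L,W)$ under a unique
homomorphism $\cW_R(c_0,\lambda_0)\to V$.
\item Let $V$ be a conformal vertex algebra over $R$ of central charge
$c_0$, strongly generated by fields $X^i$ of weight $i$ for
$2\leq i\leq N$, where $3\leq N\leq\infty$. Suppose that $X^2$ is the
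conformal vector, that $X^3$ is primary with $X^3_{(3)}X^3=2X^2$, that
$X^2$ and $X^3$ generate $V$, and that $V$ has an automorphism
$X^i\mapsto(-1)^iX^i$. Then $V$ is a quotient of $\cW_R(c_0,\lambda_0)$ for
some $\lambda_0\in R$. If $N=\infty$ and the $X^i$ freely generate $V$, then
$V\cong\cW_R(c_0,\lambda_0)$, with $(X^2,X^3)$ corresponding to $(L,W)$, for
exactly one $\lambda_0$.
\end{enumerate}
\end{thm}

By (1), all structure constants are polynomials in $c$ and $\lambda$, and by
(2), $\cW(c,\lambda)$ is unique up to a unique isomorphism preserving $L$
and $W$. These two parts are Theorems 5.1 and 5.2 and Corollary 5.1 of
\cite{Lin}, with fewer hypotheses: the OPEs in the appendix of \cite{Lin}
are not assumed. They are consequences of Jacobi identities, and we neither
use nor recompute them. Part (3) says that there is no third parameter. Its
hypotheses are the postulates of \cite[Section 5]{Lin}, except that we do
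not require $X^i=W^i$ for $i\geq4$. The normalization in (3) agrees with the
condition $X^3_{(5)}X^3=c_0/3$ used there; see Remark \ref{rem:norm}.

\subsection{Method}
The parameter $\lambda$ appears for a simple reason. Modulo total
derivatives, every field of weight $6$ that is odd under the involution is a
multiple of $\no{L\partial W}$, so
\begin{equation}\label{key}
W_{(0)}W^4\equiv16\lambda\,\no{L\partial W}\pmod{\partial V}
\end{equation}
for some $\lambda$. The Virasoro algebra then forces \eqref{ope34}.

The main step is to show that the $W^i$ close under OPE. For this we filter
by the number of occurrences of $W$. The nonlinear terms and both parameters
disappear from \eqref{ope33} and \eqref{ope34} in the associated graded
algebra. What remains is the beginning of the multiplication table of the
linear algebra $w_\infty$ \cite{Ba,Yu}, and we show that this beginning
determines the rest. Thus any vertex algebra generated by a
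$(c,\lambda)$-pair is spanned by ordered monomials in the $W^i$. We then
define $\cW(c,\lambda)$ inside a product of free field algebras, where the
Jacobi identities hold automatically and the monomials are independent.

Several ideas are borrowed. The low weight ansatz, the induction by Jacobi
identities involving $W$, and the use of $\cW^k(\gsl_n)$ for large $n$ to
exclude relations come from \cite{Lin}. Controlling a filtered deformation
through a finite presentation of a graded Lie algebra is the method of
Etingof, Kalinov, and Rains \cite{EKR} for deformed double current algebras;
see also the presentation of $\gsl(\lambda)$ by Grozman and Leites
\cite{GL}. The free fields are those of \cite{FL}. The new ingredients are
the linearization of the problem and Lemma \ref{linear}.

\subsection{Organization}
Section \ref{sec:va} fixes notation. Section \ref{sec:main} proves Theorem
\ref{main} in four steps, using only textbook facts about vertex algebras.
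In Section \ref{sec:cons} we deduce that $\cW^k(\gsl_n)$ is a quotient of a
specialization of $\cW(c,\lambda)$, and that $\cW(c,\lambda)$ is simple.

\section{Vertex algebras}\label{sec:va}

We refer to \cite{K,FBZ} for background. A vertex algebra over $R$ is a
purely even vertex algebra $V$ with an $R$-module structure for which all
products $a_{(n)}b$, $n\in\Z$, are $R$-bilinear. We write $1$ for the
vacuum, $\partial a=a_{(-2)}1$, and $\no{ab}=a_{(-1)}b$. Iterated normally
ordered products are nested from the right.

\subsection{Identities}
The bracket $\br axb=\sum_{n\geq0}\frac{x^n}{n!}a_{(n)}b$ satisfies
\begin{gather}
\br{\partial a}xb=-x\br axb,\qquad
\br ax{\partial b}=(\partial+x)\br axb,\label{sesq}\\
\br axb=-\br b{-x-\partial}a,\label{skew}\\
\br ax{\br byv}-\br by{\br axv}=\br{\br axb}{x+y}v.\label{jac}
\end{gather}
Also, $\partial$ is a derivation of the normally ordered product, and
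$\no{ab}-\no{ba}\in\partial V$.

\subsection{Generators}
Fields $X^i$ \emph{generate} $V$ if $V$ is spanned over $R$ by their
iterated products and $1$. They \emph{strongly generate} $V$ if the
monomials $\no{\partial^{k_1}X^{i_1}\cdots\partial^{k_r}X^{i_r}}$,
$r\geq0$, span $V$. A monomial is \emph{ordered} if
$i_1\leq\dots\leq i_r$, and $k_s\geq k_{s+1}$ whenever $i_s=i_{s+1}$. The
$X^i$ \emph{freely generate} $V$ if the ordered monomials form an $R$-basis.

\begin{lemma}\label{pbw}
Suppose that the $X^i$ generate $V$, and that each $X^i_{(n)}X^j$ with
$n\geq0$ is a linear combination of $1$ and the fields $\partial^kX^l$. Then
the ordered monomials span $V$.
\end{lemma}

\begin{proof}
By the commutator formula, the operators $X^i_{(n)}$, $n\in\Z$, and the
identity span a Lie algebra. The vacuum generates $V$ as a module over it,
and is killed by the $X^i_{(n)}$ with $n\geq0$. Apply the spanning half of
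the Poincar\'e-Birkhoff-Witt theorem.
\end{proof}

\subsection{Conformal structure}
A Virasoro field $L$, with modes $L_m=L_{(m+1)}$, is a \emph{conformal
vector} if $L_{-1}=\partial$ and $V=\bigoplus_{k\in\Z}V[k]$, where $L_0$
acts on $V[k]$ by the \emph{weight} $k$. If $W$ is primary of weight $3$,
its modes $W_n=W_{(n+2)}$ satisfy
\begin{equation}\label{LW}
[L_m,W_n]=(2m-n)W_{m+n}.
\end{equation}
If $L$ and $W$ generate $V$, then $L$ is automatically a conformal vector.

\begin{lemma}\label{sl2}
Suppose that $V$ has no negative weights. If $u\in V[k]$ with $k>0$ and
$L_1\partial u=0$, then $u=0$.
\end{lemma}

\begin{proof}
Otherwise, let $j\leq k$ be maximal with $L_1^ju\neq0$. Since
$[L_1,\partial]=2L_0$, we get
$L_1^{j+1}\partial u=(j+1)(2k-j)L_1^ju\neq0$.
\end{proof}

\section{Main construction}\label{sec:main}

\subsection{Step 1: Weight six}

\begin{prop}\label{low}
Let $V$ be a conformal vertex algebra over $R$ of central charge $c$,
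strongly generated by fields $X^i$ of weight $i$, $2\leq i\leq N\leq\infty$.
Suppose that $L=X^2$ is the conformal vector, that $W=X^3$ is primary with
$W_{(3)}W=2L$, and that $V$ has an automorphism $X^i\mapsto(-1)^iX^i$. Then
$(L,W)$ is a $(c,\lambda)$-pair for some $\lambda\in R$.
\end{prop}

\begin{proof}
We have $V[1]=0$ and $V[k]=0$ for $k<0$, so $W_nW=0$ for $n=2$ and $n>3$.
Applying $L_2$ to $W_1W=2L$ gives $W_3W=c/3$. Skew-symmetry \eqref{skew}
then determines $W_0W$ and $W_{-2}W$, and gives \eqref{ope33}. By
\eqref{LW}, $L_1W^4=3\partial L$ and $L_2W^4=10L$, so
\begin{equation}\label{rules}
\begin{split}
L_1W_nW^4&=(2-n)W_{n+1}W^4+3W_n\partial L,\\
L_2W_nW^4&=(4-n)W_{n+2}W^4+10W_nL.
\end{split}
\end{equation}
Here $W_nL=(n+4)W_{n-2}1$ and $W_n\partial L=(n+6)W_{n-3}1$ for $n\geq-2$,
again by \eqref{LW}, and $W_{-3-k}1=\partial^kW/k!$.

The fields $W_nW^4$ lie in the $(-1)$-eigenspace $V^-$ of the automorphism.
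Listing monomials, we see that $V^-$ vanishes in weights at most $2$, and
that
\[
V^-[3]=RW,\qquad V^-[4]=R\,\partial W,\qquad
V^-[6]\subseteq R\,\no{L\partial W}+\partial V.
\]
Hence $W_nW^4=0$ for $n\geq2$, $W_1W^4=\kappa W$ for some $\kappa\in R$, and
\eqref{key} holds for some $\lambda\in R$. Also, $W_0W^4$ is a multiple of
$\partial W$. Since $L_1\partial W=6W$ and $L_1W_0W^4=(2\kappa+18)W$, we get
$W_0W^4=(\frac\kappa3+3)\partial W$.

The first two rows of the following table come from \eqref{rules}. The
others follow from the Virasoro relations, with
$S=2L_{-2}L_{-1}W-3L_{-3}W$.
\[
\begin{array}{c|c|c}
v&L_1v&L_2v\\ \hline
W^5&(\kappa+24)\partial W&(5\kappa+30)W\\
W_{-2}W^4&4W^5+6\partial^2W&(2\kappa+38)\partial W\\
\partial W^5&10W^5+(\kappa+24)\partial^2W&(8\kappa+102)\partial W\\
S&6\partial^2W&(c+17)\partial W\\
\partial^3W&24\partial^2W&60\partial W
\end{array}
\]
Put
\[
Z=W_{-2}W^4-\tfrac25\partial W^5-\tfrac{16}5\lambda S
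 +\tfrac1{60}(\kappa+9+48\lambda)\partial^3W.
\]
Since $S\equiv5\,\no{L\partial W}$ modulo $\partial V$, \eqref{key} says
that $Z\in\partial V$. The table gives $L_1Z=0$, so $Z=0$ by Lemma
\ref{sl2}. The table now gives
\[
0=L_2Z=\tfrac15\big(31-16\lambda(c+2)-\kappa\big)\partial W.
\]
Applying $L_1$, we find $\kappa W=\big(31-16\lambda(c+2)\big)W$.
Substituting this into the formulas for $W_1W^4$, $W_0W^4$, and $Z=0$ yields
\eqref{ope34}.
\end{proof}

\begin{remark}\label{rem:norm}
Without any normalization we have $W_{(3)}W=aL$ for some $a\in R$, and
applying $L_2$ gives $W_{(5)}W=ac/6$. So if $V[0]\cong R$ and $c$ is not a
zero divisor, the conditions $W_{(3)}W=2L$ and $W_{(5)}W=c/3$ are
equivalent.
\end{remark}

\subsection{Step 2: Induction}

The following lemma involves only the bracket. It is a presentation of the
positive part of $w_\infty$.

\begin{lemma}\label{linear}
Let $e_1$ be a field of weight $3$ in a conformal vertex algebra, and define
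$e_d=\frac1{d+2}(e_1)_{(1)}e_{d-1}$ for $d\geq2$. If the formula
\begin{equation}\label{winf}
\br{e_i}x{e_j}=\big((i+1)\partial+(i+j+2)x\big)e_{i+j}
\end{equation}
holds for $(i,j)=(1,1)$ and $(1,2)$, then it holds for all $i,j\geq1$.
\end{lemma}

\begin{proof}
The polynomials $f_{i,j}(x,\partial)=(i+1)\partial+(i+j+2)x$ satisfy
$f_{i,j}(x,\partial)=-f_{j,i}(-x-\partial,\partial)$ and
\begin{equation}\label{fjac}
f_{j,k}(y,\partial+x)f_{i,j+k}(x,\partial)
-f_{i,k}(x,\partial+y)f_{j,i+k}(y,\partial)
=f_{i,j}(x,-x-y)f_{i+j,k}(x+y,\partial).
\end{equation}
These identities are checked by expanding, and say that \eqref{winf} defines
a Lie conformal algebra. In particular, \eqref{winf} holds for $i+j\leq3$ by
\eqref{skew}. Let $d\geq4$, and assume \eqref{winf} for $i+j<d$. Consider
the errors
\[
\delta_j(x)=\br{e_j}x{e_{d-j}}-f_{j,d-j}(x,\partial)e_d,
\qquad1\leq j\leq d-1,
\]
and let $M$ be the $\C[\partial]$-module generated by their coefficients.
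These coefficients are homogeneous and finite in number, so the weights of
$M$ are bounded below. To prove that $M=0$, it is therefore enough to prove
that $M/\partial M=0$.

Let $\phi_j(x)$ be the image of $\delta_j(x)$ in $(M/\partial M)[x]$. By
\eqref{skew}, $\phi_{d-j}(x)=-\phi_j(-x)$. For $1\leq j\leq d-2$, apply
\eqref{jac} to $e_1,e_j,e_{d-1-j}$, and evaluate the inner brackets by the
inductive hypothesis and \eqref{sesq}. The terms in $e_d$ cancel by
\eqref{fjac}. Modulo $\partial M$, we are left with
\[
\big((j+1)x+(d+1)y\big)\phi_1(x)-\big((d+2-j)x+2y\big)\phi_j(y)
=\big((j+1)x-2y\big)\phi_{j+1}(x+y).
\]
Fix $m\geq0$, and let $a_j$ be the coefficient of $x^m$ in $\phi_j(x)$. Then
\begin{equation}\label{star}
\big((j+1)x+(d+1)y\big)x^ma_1-\big((d+2-j)x+2y\big)y^ma_j
=\big((j+1)x-2y\big)(x+y)^ma_{j+1}.
\end{equation}
If $a_1=0$, this gives $a_j=0$ for all $j$ by induction. So we need only
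show that $a_1=0$.

\emph{Case $m=0$.} Setting $(x,y)=(2,j+1)$ in \eqref{star} gives
$2a_j=(j+1)a_1$ for $j\leq d-2$. Since $d\geq4$, this applies to $j=2$ and
to $j=d-2$. As $a_{d-2}=-a_2$, we obtain $(d+2)a_1=0$.

\emph{Case $m=1$.} Here $a_1=0$ by the definition of $e_d$.

\emph{Case $m\geq2$.} Take $j=1$ in \eqref{star}. The coefficient of
$x^{m+1}$ gives $a_2=a_1$, and that of $x^my$ then gives $(d+3-2m)a_1=0$. If
$2m=d+3$, then $m\geq4$, and the coefficient of $x^{m-1}y^2$ gives
$m(m-3)a_1=0$.
\end{proof}

\begin{remark}
For $d=3$ the argument fails only at $m=0$ and $m=3$. These are the products
$W_{(0)}W^4$ and $W_{(3)}W^4$, where the constants $\lambda$ and $\kappa$
arose in Step 1.
\end{remark}

\begin{thm}\label{span}
A vertex algebra $V$ over $R$ which is generated by a $(c,\lambda)$-pair is
spanned by the ordered monomials in $W^2,W^3,\dots$.
\end{thm}

\begin{proof}
Let $F_d$ be the $R$-span of the iterated products of $1$, $L$, and $W$ in
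which $W$ occurs at most $d$ times, and let $F_{-1}=0$. Then
$V=\bigcup_dF_d$, and $(F_i)_{(n)}F_j\subseteq F_{i+j}$ for all $n\in\Z$.
Since the vertex algebra axioms are multilinear,
$\bar V=\bigoplus_dF_d/F_{d-1}$ is a vertex algebra over $R$. Let
$\bar W^i$ be the class of $W^i$ in $F_{i-2}/F_{i-3}$. Then $\bar V$ is
generated by the conformal vector $\bar W^2$ and the primary field
$\bar W^3$, and $\bar W^{i+1}=\bar W^3_{(1)}\bar W^i$ for $i\geq3$.

The terms of \eqref{ope33} not involving $W^4$ lie in $F_0$, and the terms
of \eqref{ope34} not involving $W^5$ lie in $F_1$. Hence
\[
\br{\bar W^3}x{\bar W^3}=(\tfrac12\partial+x)\bar W^4,\qquad
\br{\bar W^3}x{\bar W^4}=(\tfrac25\partial+x)\bar W^5.
\]
These are the hypotheses of Lemma \ref{linear} for
$e_d=\frac6{(d+2)!}\bar W^{d+2}$, so \eqref{winf} holds for all $i,j\geq1$.
Moreover, each $e_d$ is primary. Indeed, for $m\geq1$ and $d\geq2$,
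\eqref{LW}, \eqref{winf}, and induction give
\[
(d+2)L_me_d=(2m+1)(e_1)_{(m+1)}e_{d-1}+(e_1)_{(1)}L_me_{d-1}=0.
\]
Thus all brackets among the $\bar W^i$ are linear, and by Lemma \ref{pbw}
their ordered monomials span $\bar V$. This says that each $F_d$ is spanned
modulo $F_{d-1}$ by ordered monomials in the $W^i$. Induction on $d$
finishes the proof.
\end{proof}

\subsection{Step 3: Free fields}

Fix $n\geq3$ and $\alpha\in\C$. Let $\gh\subseteq\C^n$ be the hyperplane of
vectors with coordinate sum zero, with the standard form
$\langle\,,\rangle$ and orthogonal projection $\Pi:\C^n\to\gh$. Let
$J_1,\dots,J_n$ be the coordinate functions on $\gh$, and let
$p_j=\sum_iJ_i^j$, so that $p_1=0$. Let $\cH$ be the Heisenberg vertex
algebra with $\br{J_i}x{J_j}=(\delta_{ij}-\frac1n)x$.

As usual, we identify $\cH$ with the ring of differential polynomials in the
$J_i$, and juxtaposition denotes the commutative product of this ring. It
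has a \emph{degree} grading in which each $\partial^rJ_i$ has degree $1$.
The \emph{symbol} of a nonzero element is its component of highest degree.
If $a,b$ have degrees $r,s$, Wick's theorem shows that $\no{ab}-ab$ and
$\br axb$ have degree at most $r+s-2$, and that for homogeneous
$a,b\in\C[\gh]$,
\begin{equation}\label{wick}
\br axb=\big\langle(x+\partial)\nabla a,\nabla b\big\rangle
+\text{terms of lower degree}.
\end{equation}

We also use the following consequence of the chain rule.
\begin{enumerate}
\item[(J)] Let $y_1,\dots,y_r\in\C[u_1,\dots,u_r]$ have Jacobian $D\neq0$.
After inverting $D$, the ring of differential polynomials in the $u_l$ is a
polynomial ring over $\C[u_1,\dots,u_r][D^{-1}]$ in the variables
$\partial^ky_l$, $k\geq1$. In particular, the $\partial^ky_l$ with $k\geq0$
are algebraically independent.
\end{enumerate}
Indeed, $\partial^ky$ is the Jacobian matrix times $\partial^ku$, plus terms
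involving only lower derivatives of $u$.

Define $U_j\in\cH$ by the Miura transformation, an identity of differential
operators:
\[
(\alpha\partial+J_1)\cdots(\alpha\partial+J_n)
=(\alpha\partial)^n+\sum_{j=2}^nU_j\,(\alpha\partial)^{n-j}.
\]
The symbol of $U_j$ is the $j$th elementary symmetric polynomial. For
$1\leq i<n$, let $b_i=J_i-J_{i+1}$, and let $b_i^\perp$ be the space of
linear forms orthogonal to $b_i$. The field
$T_i=\frac14b_i^2+\frac\alpha2\partial b_i$ is a Virasoro field commuting
with $b_i^\perp$. Let $\cK_i$ be the vertex subalgebra generated by $T_i$
and $b_i^\perp$, and put
\[
\cK=\cK_{n,\alpha}=\bigcap_{i=1}^{n-1}\cK_i.
\]
The next lemma is a form of the classical description of $\cW^k(\gsl_n)$;
see \cite{FL,FF}, \cite[Chapter 15]{FBZ}, and \cite{MO}. We include a proof,
by a standard argument with poles, so that nothing about $\cW$-algebras need
be assumed.

\begin{lemma}\label{miura}
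The algebra $\cK$ contains $U_2,\dots,U_n$. It is freely generated by any
fields $X^2,\dots,X^n\in\cK$ whose symbols generate the ring of symmetric
polynomials on $\gh$.
\end{lemma}

\begin{proof}
With $s=J_i+J_{i+1}\in b_i^\perp$, we have
\[
(\alpha\partial+J_i)(\alpha\partial+J_{i+1})
=(\alpha\partial)^2+s\,\alpha\partial
+\tfrac14s^2+\tfrac\alpha2(\partial s)-T_i.
\]
The other factors involve only $b_i^\perp$. So $U_j=g+\sum_rg_r\partial^rT_i$
with $g,g_r$ differential polynomials in $b_i^\perp$, and hence
$U_j\in\cK_i$.

By Lemma \ref{pbw}, $\cK_i$ is spanned by ordered monomials in $T_i$ and a
basis of $b_i^\perp$, and by (J) their symbols are linearly independent.
Therefore the symbol of any element of $\cK_i$ is a differential polynomial
in $b_i^2$ and $b_i^\perp$.

Let $f$ be the symbol of an element of $\cK$. It is fixed by each
transposition $(i,i+1)$, so it is symmetric. The Jacobian of
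$p_2,\dots,p_n$ is a nonzero multiple of $\Delta=\prod_{i<j}(J_i-J_j)$. By
(J), there is a unique expansion $f=\sum_\omega f_\omega\,\omega$, where
$\omega$ runs over monomials in the $\partial^kp_l$ with $k\geq1$, and
$f_\omega\in\C[\gh][\Delta^{-1}]$. By uniqueness, each $f_\omega$ is
symmetric. Now take $b_1^2$ and a basis of $b_1^\perp$ as the variables
$u_l$ in (J). In these variables the $p_l$ are polynomials whose Jacobian is
a nonzero multiple of $\Delta/b_1$, so $f_\omega$ has no pole along $b_1=0$.
By symmetry it has no poles at all. Thus $f$ is a differential polynomial in
$p_2,\dots,p_n$, and hence in the symbols of the $X^j$.

Subtracting the corresponding combination of ordered monomials in the $X^j$
lowers the degree, so these monomials span $\cK$ by induction. They are
linearly independent because, by (J), their symbols are.
\end{proof}

\begin{prop}\label{free}
Suppose that $n(n+2)\alpha^2\neq4$. Then $\cK_{n,\alpha}$ contains a
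$(c_{n,\alpha},\lambda_{n,\alpha})$-pair, where
\begin{equation}\label{params}
c_{n,\alpha}=(n-1)\big(1-n(n+1)\alpha^2\big),\qquad
\lambda_{n,\alpha}=\frac1{(n-2)\big(4-n(n+2)\alpha^2\big)},
\end{equation}
and it is freely generated by the corresponding fields $W^2,\dots,W^n$.
\end{prop}

\begin{proof}
\emph{The fields.} Put $\rho_j=\frac{n+1}2-j$ and
$B_{ij}=\rho_j\delta_{ij}+\frac12\operatorname{sgn}(i-j)$, so that
$\sum_j\rho_j^2=n(n^2-1)/12$. Expanding the Miura transformation gives
\begin{align*}
U_2&=-\tfrac12p_2+\alpha\sum_j(j-1)\partial J_j,\\
U_3&=\tfrac13p_3+\alpha\sum_{i<j}\big((i-1)J_j\partial J_i
 +(j-2)J_i\partial J_j\big)+\alpha^2\sum_j\tbinom{j-1}2\partial^2J_j.
\end{align*}
Define $L=-U_2$ and $\tilde W=U_3+\frac{n-2}2\alpha\,\partial L$. Using
$\sum_jJ_j=0$, we obtain
\[
L=\tfrac12p_2+\alpha\sum_j\rho_j\partial J_j,\qquad
\tilde W=\tfrac13p_3+\alpha\sum_{i,j}B_{ij}J_i\partial J_j
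 +\tfrac{\alpha^2}2\sum_j\rho_j^2\partial^2J_j.
\]
Thus $L$ is a conformal vector of $\cH$, of central charge
$n-1-12\alpha^2\sum_j\rho_j^2=c_{n,\alpha}$. The involution
$\theta:J_i\mapsto-J_{n+1-i}$ sends $b_i$ to $b_{n-i}$, so it preserves
$\cK$. It fixes $L$ and negates $\tilde W$. By Lemma \ref{miura}, the part
of $\cK$ of weight at most $2$ is spanned by $1$ and $L$, so it is fixed by
$\theta$. Hence $\tilde W$ is primary, and
$\tilde W_{(3)}\tilde W=\gamma L$ for some $\gamma\in\C$.

\emph{The normalization.} To find $\gamma$, evaluate the quadratic part of
$\tilde W_{(3)}\tilde W$ at $h=(1,0,\dots,0,-1)$, where $\frac12p_2=1$.
There are three contributions: the double contraction of the cubic terms,
the two contractions of the cubic term with the linear term, and the
contraction of the differentiated factors in the quadratic terms. Writing
$H=\operatorname{diag}(h)$ and squaring vectors coordinatewise, we get
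\[
\gamma=2\operatorname{tr}(\Pi H\Pi H)
+6\alpha^2\langle\Pi h^2,\rho^2\rangle
-6\alpha^2\langle\Pi B^{T}h,\Pi B^{T}h\rangle.
\]
The trace is $2-\frac4n$. The first inner product is
$\frac{(n-1)^2}2-\frac{n^2-1}6=\frac{(n-1)(n-2)}3$. Since
$B^Th=\frac n2h^2-(1,\dots,1)$, the second is $\frac{n(n-2)}2$. Therefore
\[
n\gamma=(n-2)\big(4-n(n+2)\alpha^2\big)\neq0.
\]
Choose $\nu$ with $\nu^2=2/\gamma$ and put $W=\nu\tilde W$, so that
$W_{(3)}W=2L$.

\emph{The generators.} Let $q_j\in\C[\gh]$ be the component of degree $j$ of
$W^j$. Then $q_3=\frac\nu3p_3$, and
$q_{j+1}=\langle\nabla q_3,\nabla q_j\rangle$ for $j\geq3$ by \eqref{wick}.
We have
\begin{align}
\langle\nabla q_3,\nabla p_j\rangle
 &=\nu j\big(p_{j+1}-\tfrac1np_2p_{j-1}\big),\label{g1}\\
\langle\partial\nabla q_3,\nabla p_j\rangle
 &=\nu j\big(\tfrac2{j+1}\partial p_{j+1}
   -\tfrac1np_{j-1}\partial p_2\big).\label{g2}
\end{align}
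By \eqref{g1} and the Leibniz rule, $q_j$ is a nonzero multiple of $p_j$
plus a polynomial in lower power sums. So $W^2,\dots,W^n$ freely generate
$\cK$ by Lemma \ref{miura}. Since $\theta W^j=(-1)^jW^j$, Proposition
\ref{low} shows that $(L,W)$ is a $(c_{n,\alpha},\lambda)$-pair for some
$\lambda\in\C$.

\emph{The value of $\lambda$.} Take components of degree $5$ in \eqref{key}.
We have $q_4=\nu^2(p_4-\frac1np_2^2)$, so by \eqref{wick} and \eqref{g2},
the left side gives
\[
\nu^3\Big(\tfrac85\partial p_5-\tfrac4np_3\partial p_2
 -\tfrac8{3n}p_2\partial p_3\Big)
\equiv\tfrac{4\nu^3}{3n}\,p_2\partial p_3\pmod{\partial\cH}.
\]
The right side gives $\frac83\lambda\nu\,p_2\partial p_3$. Now
$p_2\partial p_3\notin\partial\cH$, because the $1$-form $p_2\,dp_3$ on
$\gh$ is not closed. Hence
$\lambda=\nu^2/(2n)=1/(n\gamma)=\lambda_{n,\alpha}$.
\end{proof}

\subsection{Step 4: Proof of Theorem \ref{main}}

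For each $(n,\alpha)$ as in Proposition \ref{free}, regard $\cK_{n,\alpha}$
as a vertex algebra over $\C[c,\lambda]$ by evaluation at
$(c_{n,\alpha},\lambda_{n,\alpha})$. The graded product
\[
\bigoplus_{m\geq0}\ \prod_{(n,\alpha)}\cK_{n,\alpha}[m]
\]
is a vertex algebra over $\C[c,\lambda]$ under componentwise operations,
because no factor has negative weights. The pairs of Proposition \ref{free}
are the components of a $(c,\lambda)$-pair $(L,W)$ in it. We define
$\cW(c,\lambda)$ to be the subalgebra over $\C[c,\lambda]$ generated by $L$
and $W$.

\emph{Free generation.} The ordered monomials in the $W^i$ span
$\cW(c,\lambda)$ by Theorem \ref{span}. Let $g(c,\lambda)$ be a coefficient
in a linear relation among them. The relation involves finitely many $W^i$,
so Proposition \ref{free} gives $g(c_{n,\alpha},\lambda_{n,\alpha})=0$ for
all large $n$ and all allowed $\alpha$. Fix $c_0\in\C$, and for each $n$
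choose $\alpha$ with $c_{n,\alpha}=c_0$. Then
\begin{equation}\label{curve}
(n-2)\big(4-n(n+2)\alpha^2\big)
=\frac{(n-2)\big(3n^2-n-2+c_0(n+2)\big)}{n^2-1},
\end{equation}
which tends to infinity with $n$. So these $\alpha$ are allowed for large
$n$, and $\lambda_{n,\alpha}$ takes infinitely many values. Hence
$g(c_0,\lambda)=0$ identically in $\lambda$. As $c_0$ was arbitrary, $g=0$.

\emph{Universality.} Let $(L',W')$ be a $(c_0,\lambda_0)$-pair in $V$, and
regard $V$ as a vertex algebra over $\C[c,\lambda]$. The elements $(L,L')$
and $(W,W')$ form a $(c,\lambda)$-pair in $\cW(c,\lambda)\times V$. Let
$\Gamma$ be the subalgebra they generate over $\C[c,\lambda]$. By Theorem
\ref{span}, $\Gamma$ is spanned by ordered monomials, and these project to a
basis of $\cW(c,\lambda)$. So the projection $\Gamma\to\cW(c,\lambda)$ is
bijective, and $\Gamma$ is the graph of a homomorphism $\cW(c,\lambda)\to V$.
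Extending scalars gives the map in (2), which is unique because $L$ and $W$
generate. Applying (2) to the pair $(L,-W)$ in $\cW(c,\lambda)$ gives the
involution in (1).

\emph{Classification.} Under the hypotheses of (3), Proposition \ref{low}
and (2) give a surjection $\cW_R(c_0,\lambda_0)\to V$. Suppose that
$N=\infty$ and that the $X^i$ freely generate $V$. In each weight we then
have a surjection of free $R$-modules of the same finite rank, which must be
bijective. Finally, $\lambda_0$ is determined by the coefficient of the
basis element $\no{L\partial W}$ in $W_{(0)}W^4-\frac25\partial W^5$. \qed

\section{Principal $\cW$-algebras of type $A$ and simplicity}\label{sec:cons}

Let $\psi=k+n\neq0$ and $\alpha=(\psi-1)/\sqrt\psi$. The Miura map
identifies $\cW^k(\gsl_n)$ with the subalgebra of $\cH$ generated by
$U_2,\dots,U_n$; see \cite{FL,Ar} and \cite[Corollary 2.2]{AM}. By Lemma
\ref{miura}, this subalgebra is $\cK_{n,\alpha}$. Proposition \ref{free},
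Theorem \ref{main}(2), and \eqref{curve} therefore give the following. It
includes the fact that $\cW^k(\gsl_n)$ is generated in weights $2$ and $3$
at these levels \cite{ALY}, and the formula for the truncation curve, which
is derived in \cite[Section 7]{Lin} from a coset realization and computer
calculations.

\begin{cor}
Let $n\geq3$ and $\psi=k+n\notin\{0,\frac n{n+2},\frac{n+2}n\}$. Then
$\cW^k(\gsl_n)$ is a quotient of the specialization of $\cW(c,\lambda)$ at
\[
c=(n-1)\Big(1-n(n+1)\frac{(\psi-1)^2}\psi\Big),\qquad
\lambda=-\frac\psi{(n-2)(n\psi-n-2)\big((n+2)\psi-n\big)}.
\]
These points lie on the curve
$\lambda(n-2)\big(3n^2-n-2+c(n+2)\big)=n^2-1$.
\end{cor}

\begin{cor}
The algebra $\cW(c,\lambda)$ is simple over $\C[c,\lambda]$, in the sense
that every nonzero graded ideal contains a nonzero element of weight $0$.
\end{cor}

\begin{proof}
Fix a weight $N$, and take $n\geq\max(N,3)$ and $\alpha=0$, so that $\nu$ is
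real. For the standard positive definite Hermitian form on $\cH$, the
adjoints of $L_m$ and $W_m$ are then $L_{-m}$ and $W_{-m}$. The ordered
monomials $v_1,\dots,v_r$ of weight $N$ in $\cW(c,\lambda)$ project to a
basis of $\cK_{n,0}[N]$. Choose words $A_1,\dots,A_r$ in the $L_m$ and $W_m$
such that the $A_i1$ also form a basis of $\cK_{n,0}[N]$, and let $A_i^*$ be
the adjoint words. The matrix $(A_i^*v_j)$ has entries in
$\cW(c,\lambda)[0]=\C[c,\lambda]$, and it specializes to an invertible
matrix. So its determinant is nonzero, and no nonzero element of weight $N$
is killed by all the $A_i^*$.
\end{proof}

\begin{thebibliography}{CKLSS}

\bibitem[Ar]{Ar} T. Arakawa, \emph{Introduction to W-algebras and their
representation theory}, arXiv:1605.00138.

\bibitem[ALY]{ALY} T. Arakawa, C. H. Lam, and H. Yamada, \emph{Parafermion
vertex operator algebras and W-algebras}, Trans. Amer. Math. Soc. 371
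(2019), 4277--4301.

\bibitem[AM]{AM} T. Arakawa and A. Molev, \emph{Explicit generators in
rectangular affine $\cW$-algebras of type $A$}, Lett. Math. Phys. 107
(2017), 47--59; arXiv:1403.1017.

\bibitem[Ba]{Ba} I. Bakas, \emph{The large-$N$ limit of extended conformal
symmetries}, Phys. Lett. B 228 (1989), 57--63.

\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. Linshaw, A. Song, and
U. R. Suh, \emph{Universal $2$-parameter $\mathcal N=2$ supersymmetric
$\cW_\infty$-algebra}, arXiv:2604.20750.

\bibitem[DSK]{DSK} A. De Sole and V. Kac, \emph{Freely generated vertex
algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. 254
(2005), 659--694.

\bibitem[EKR]{EKR} P. Etingof, D. Kalinov, and E. Rains, \emph{New
realizations of deformed double current algebras and Deligne categories},
arXiv:2005.13604.

\bibitem[FL]{FL} V. Fateev and S. Lukyanov, \emph{The models of
two-dimensional conformal quantum field theory with $Z_n$ symmetry},
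Internat. J. Modern Phys. A 3 (1988), 507--520.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Quantization of the
Drinfeld-Sokolov reduction}, Phys. Lett. B 246 (1990), 75--81.

\bibitem[FBZ]{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and
algebraic curves}, 2nd ed., Math. Surveys Monogr. 88, Amer. Math. Soc.,
2004.

\bibitem[GG]{GG} M. Gaberdiel and R. Gopakumar, \emph{Triality in minimal
model holography}, J. High Energy Phys. 07 (2012), 127.

\bibitem[GRZ]{GRZ} D. Gaiotto, M. Rap\v{c}\'ak, and Y. Zhou, \emph{Deformed
double current algebras, matrix extended $\cW_\infty$ algebras, coproducts,
and intertwiners from the M2-M5 intersection}, arXiv:2309.16929.

\bibitem[GL]{GL} P. Grozman and D. Leites, \emph{Defining relations
associated with the principal $\gsl(2)$-subalgebras of simple Lie algebras},
arXiv:math-ph/0510013.

\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Univ.
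Lecture Ser. 10, Amer. Math. Soc., 1998.

\bibitem[KL]{KL} S. Kanade and A. Linshaw, \emph{Universal two-parameter
even spin $\cW_\infty$-algebra}, arXiv:1805.11031.

\bibitem[Lin]{Lin} A. Linshaw, \emph{Universal two-parameter
$\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$},
Compos. Math. 157 (2021), 12--82; arXiv:1710.02275.

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum
cohomology}, Ast\'erisque 408 (2019).

\bibitem[Pro]{Pro} T. Proch\'azka, \emph{Exploring $\cW_\infty$ in the
quadratic basis}, arXiv:1411.7697.

\bibitem[YW]{YW} F. Yu and Y.-S. Wu, \emph{Nonlinearly deformed
$\hat W_\infty$ algebra and second Hamiltonian structure of KP hierarchy},
Nuclear Phys. B 373 (1992), 713--734.

\bibitem[Yua]{Yu} L. Yuan, \emph{A Lie conformal algebra of Block type},
arXiv:1601.07388.

\bibitem[Zam]{Zam} A. Zamolodchikov, \emph{Infinite additional symmetries in
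two-dimensional conformal quantum field theory}, Theoret. and Math. Phys. 65
(1985), 1205--1213.

\end{thebibliography}

\end{document}
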